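\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\cA}{\mathcal A}
\newcommand{\mF}{\mathbb F}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Schur rings of large rank over abelian groups are cyclotomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schur, the basic sets of a Schur ring over a group of prime order are the orbits of a group of automorphisms. For other abelian groups this is false in general, and no classification of the Schur rings is known. Let $A$ be a finite abelian group and $p$ the least prime divisor of~$|A|$. It is proved that the conclusion of Schur's theorem holds for every Schur ring over $A$ of rank at least $5|A|/p$, and for every Schur ring whose basic sets have fewer than $p/4$ elements. Among the Schur rings over abelian groups, such a ring is determined up to a group isomorphism by its structure constants. Both bounds are best possible up to a constant factor.
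\end{abstract}

\maketitle

\section{Introduction}

In 1933, I.~Schur associated with a permutation group having a regular subgroup $A$ a subring of the group ring of~$A$, spanned by the orbits of a point stabilizer~\cite{Sch}. The abstract version of this object is called a Schur ring, or an \emph{S-ring} (the definitions are recalled in Section~\ref{s:pre}). The S-rings arising from permutation groups are said to be \emph{schurian}. The simplest of them are the \emph{cyclotomic} ones, whose basic sets are the orbits of a subgroup of $\Aut(A)$. Schur showed that over a group of prime order there are no others. H.~Wielandt later found non-schurian S-rings over $C_p\times C_p$, see~\cite{W}.\medskip

The S-rings over cyclic groups were described by Leung and Man~\cite{LM}. For noncyclic abelian groups the problem is open, already for $C_p\times C_p$~\cite{BL}. Moreover, only very special abelian groups have the property that all their S-rings are schurian~\cite{EKP,R1}. A statement valid for all abelian groups must therefore impose a condition on the ring.\medskip

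The theory of association schemes suggests such a condition: the rank should be large. Muzychuk and Ponomarenko proved that a pseudocyclic scheme of valency $k>1$ and rank at least $f(k)$, where $f(k)=O(k^4)$, comes from a Frobenius group and is determined by its intersection numbers~\cite{MP1}. The bound was lowered to $O(k^2)$ in~\cite{CP}, whereas the known lower bound, given by affine planes, is linear in~$k$. Related results were obtained for quasi-thin and two-valenced schemes~\cite{MP2,HKP}. In all these theorems the valencies take at most two values.\medskip

In the present paper we find, up to a factor of $5$, how large the rank must be to force an S-ring over an abelian group to be schurian. Nothing is assumed about the structure of the group or about the sizes of the basic sets.

\begin{theorem}\label{t:rank}
Let $A$ be a nontrivial finite abelian group, $p$ the least prime divisor of $|A|$, and $\cA$ an S-ring over $A$ of rank at least $5|A|/p$. Then
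\begin{enumerate}
\item[(1)] $\cA$ is cyclotomic, and hence schurian;
\item[(2)] every algebraic isomorphism from $\cA$ onto an S-ring over an abelian group is induced by a group isomorphism.
\end{enumerate}
\end{theorem}

For every prime $p\ge5$ there are non-schurian S-rings of rank greater than $|A|/p$, and in statement~(1) the number $5$ cannot be replaced by a constant less than~$2$, see Subsection~\ref{s:sharp}. A second moment estimate reduces Theorem~\ref{t:rank} to the following one.

\begin{theorem}\label{t:size}
Let $A$ and $p$ be as above, and let $K$ be the maximal size of a basic set of an S-ring $\cA$ over~$A$. If $K<p/4$, then statements {\rm(1)} and {\rm(2)} of Theorem~\ref{t:rank} hold, and the basic sets of $\cA$ are the orbits of a group $H\le\Aut(A)$ of order~$K$.
\end{theorem}

In particular, if all nonzero basic sets have the same size $k$ and $1<k<p/4$, then $A\rtimes H$ is a Frobenius group. For $A=C_p\times C_p$ this is a bound on the rank which is linear in~$k$. We state two more consequences.

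\begin{corollary}\label{c:super}
Let $G$ be a nontrivial finite group and $p$ the least prime divisor of~$|G|$. Then every supercharacter theory of $G$ with at least $5|G|/p$ superclasses comes from a group of automorphisms of~$G$.
\end{corollary}

\begin{corollary}\label{c:graph}
Let $A$ and $p$ be as in Theorem~\ref{t:rank}, and let $\Gamma$ be a Cayley digraph over $A$ with at least $5|A|/p$ distinct eigenvalues. If the two-dimensional Weisfeiler--Leman algorithm does not distinguish $\Gamma$ from a Cayley digraph $\Gamma'$ over an abelian group $A'$, then some group isomorphism $A\to A'$ takes $\Gamma$ to~$\Gamma'$.
\end{corollary}

The proofs are completed in Section~\ref{s:gen}. In Section~\ref{s:multi} we show that an algebraic isomorphism of S-rings with small basic sets is a multivalued homomorphism of the underlying groups, in a sense made precise there. The rest of the work is to split it into ordinary homomorphisms.

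For elementary abelian groups this is done in Section~\ref{s:elem}. In that case the graph of a multivalued homomorphism is a weighted minihyper, and decompositions of such minihypers into subspaces were obtained by Govaerts and Storme using blocking sets~\cite{GS}. We give a direct proof, which uses second derivatives in the manner of St\"ohr and Voloch~\cite{SV}. The passage to arbitrary abelian groups rests on a canonical direct decomposition of~$A$. Its construction uses the self-correction argument of Blum, Luby, and Rubinfeld~\cite{BLR}.

\medskip
{\bf Notation.}

Except in Corollary~\ref{c:super}, groups are finite, abelian, and written additively.

The dual group of $A$ is $\wh A=\Hom(A,\mQ/\mZ)$. The value of $\chi\in\wh A$ at $x\in A$ is denoted by $\pr\chi x$, and $A$ is identified with the dual of $\wh A$.

For a homomorphism $g:A\to B$ and $\chi\in\wh B$, we write $\chi g$ for the composition $\chi\circ g\in\wh A$.

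For $t\in\mQ/\mZ$, we set $\mathbf e(t)=\exp(2\pi it)$.

The \emph{density} of a set $X\subseteq A$ is the number $|X|/|A|$.

Images of multisets are always taken with multiplicities.

\section{Schur rings}\label{s:pre}

The facts quoted in this section can be found in~\cite{MP3} and \cite[Section~2.10]{BCN}.

\subsection{Basic sets}
For $S\subseteq A$, let $\underline S$ be the sum of the elements of $S$ in the group ring $\mZ A$. A subring $\cA$ of $\mZ A$ is an \emph{S-ring} over $A$ if it is spanned by the elements $\underline S$, where $S$ runs over the classes of a partition of $A$ that has $\{0\}$ as a class and is invariant under $x\mapsto -x$. The classes are the \emph{basic sets} of $\cA$, and their number is the \emph{rank} $\rk(\cA)$. The basic set containing $x$ is denoted by~$S_x$.

A union of basic sets is called an \emph{$\cA$-set}, and a subgroup which is an $\cA$-set is called an \emph{$\cA$-subgroup}. Intersections and sums of $\cA$-sets are $\cA$-sets, and an $\cA$-set generates an $\cA$-subgroup. The basic sets inside an $\cA$-subgroup $U$ define an S-ring $\cA_U$ over~$U$.

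\subsection{Isomorphisms}
Let $\cA$ and $\cA'$ be S-rings over $A$ and $A'$. An \emph{algebraic isomorphism} $\varphi:\cA\to\cA'$ is a bijection between their basic sets that extends linearly to a ring isomorphism. It preserves the sizes of basic sets, so $|A|=|A'|$. It also preserves sums of $\cA$-sets and takes $\cA$-subgroups to $\cA'$-subgroups. For an $\cA$-subgroup $U$, we denote by $\varphi_U:\cA_U\to\cA'_{\varphi(U)}$ the restriction of~$\varphi$.

Let $\Iso(\varphi)$ be the set of all group isomorphisms $g:A\to A'$ such that $g(S)=\varphi(S)$ for every basic set~$S$. The set $\Iso(\id)$ is a subgroup of $\Aut(A)$, and $\Iso(\varphi)$ is either empty or of the form $g\Iso(\id)$.

\subsection{Duality}
Each $\chi\in\wh A$ defines a ring homomorphism
\[
\cA\to\mathbb C,\qquad \underline S\mapsto\sum_{x\in S}\mathbf e(\pr\chi x),
\]
and every unital homomorphism $\cA\to\mathbb C$ has this form. The classes of characters defining the same homomorphism are the basic sets of an S-ring $\wh\cA$ over $\wh A$. It has the same rank as $\cA$, and its dual is $\cA$ again. The annihilator of an $\wh\cA$-subgroup is an $\cA$-subgroup. The basic set of $\wh\cA$ containing $\chi$ is denoted by~$T_\chi$.

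Let $\varphi:\cA\to\cA'$ be an algebraic isomorphism and $\chi\in\wh{A'}$. The composition of $\varphi$ with the homomorphism defined by $\chi$ corresponds to a basic set $T^\varphi_\chi$ of $\wh\cA$. Thus the mean of $\mathbf e(\pr\chi y)$ over $y\in\varphi(S_x)$ equals the mean of $\mathbf e(\pr\eta{x'})$ over $(\eta,x')\in T^\varphi_\chi\times S_x$. By duality, the sum of $\mathbf e(\pr\eta{x'})$ over $\eta\in T_\chi^\varphi$ does not depend on $x'\in S_x$. Hence
\begin{equation}\label{e:dual}
\frac1{|S_x|}\sum_{y\in\varphi(S_x)}\mathbf e(\pr\chi y)=
\frac1{|T^\varphi_\chi|}\sum_{\eta\in T^\varphi_\chi}\mathbf e(\pr\eta x).
\end{equation}
For $\varphi=\id$, we have $T^\varphi_\chi=T_\chi$.

\section{Multivalued homomorphisms}\label{s:multi}

From now until the proof of the corollaries, $p\ge5$ is a fixed prime, and no group under consideration has order divisible by a prime less than~$p$. The following observation is used throughout:
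\begin{equation}\label{e:cover}
\text{a union of $t$ proper subgroups has density at most $t/p$.}
\end{equation}
The subgroups in question will be the annihilators of nonzero elements and the kernels of nonzero homomorphisms.

\subsection{Sums of roots of unity}
Let $n$ be a positive integer with no prime divisor less than $p$. For a number $\xi$ of the $n$th cyclotomic field, denote by $m(\xi)$ the mean of $|\xi^\sigma|^2$ over the automorphisms $\sigma$ of this field. The first statement below is well known, cf.~\cite{CJ}.

\begin{lemma}\label{l:roots}
Let $\zeta_1,\ldots,\zeta_t$ be $n$th roots of unity.
\begin{enumerate}
\item[(1)] If they are distinct and $t<p$, then they are linearly independent over~$\mQ$.
\item[(2)] If $\xi=(\zeta_1+\cdots+\zeta_t)/t$, then $(p-1)\,m(\xi)\ge p/t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c(\zeta)$ be the mean of the conjugates of an $n$th root of unity~$\zeta$. Then $c(1)=1$. If $\zeta\ne1$, then it has at least $p-1$ conjugates and their sum is $0$ or $\pm1$, so $|c(\zeta)|\le1/(p-1)$. For rational $a_i$ we have
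\[
m\Bigl(\sum_i a_i\zeta_i\Bigr)=\sum_{i,j}a_ia_j\,c(\zeta_i/\zeta_j).
\]
In case~(1), this is at least $\bigl(1-\frac{t-1}{p-1}\bigr)\sum_i a_i^2$, which is positive unless all $a_i$ vanish. In case~(2), it is at least $\bigl(t-\frac{t(t-1)}{p-1}\bigr)/t^2=\frac{p/t-1}{p-1}$.
\end{proof}

\begin{lemma}\label{l:rank}
Let $\cA$ be an S-ring over $A$, and let $T$ be a basic set of $\cA$ or of~$\wh\cA$. Then
\[
\frac{p-1}{|T|}\ge\frac{p\,\rk(\cA)}{|A|}-1.
\]
\end{lemma}

\begin{proof}
By duality, we may assume that $T=T_\chi$. Denote by $Z(x)$ the common value of the two sides of~\eqref{e:dual} for $\varphi=\id$. The right-hand side shows that the mean of $|Z(x)|^2$ over $x\in A$ equals $1/|T|$. It also shows that the conjugates of $Z(x)$ are the numbers $Z(ax)$ with $a$ coprime to~$|A|$. Therefore the mean of $m(Z(x))$ is $1/|T|$ as well.

By Lemma~\ref{l:roots}(2) applied to the left-hand side, $(p-1)\,m(Z(x))\ge p/|S_x|-1$. It remains to note that the mean of $1/|S_x|$ equals $\rk(\cA)/|A|$.
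\end{proof}

\subsection{Small S-rings}
Let $K(\cA)$ be the maximal size of a basic set of~$\cA$. We say that $\cA$ is \emph{small} if $K(\cA)<p/4$. This property passes to $\cA_U$ for every $\cA$-subgroup~$U$.

\begin{lemma}\label{l:small}
Let $\cA$ be a small S-ring over $A$, and let $K=K(\cA)$.
\begin{enumerate}
\item[(1)] For every algebraic isomorphism $\varphi:\cA\to\cA'$, $x\in A$, and $\chi\in\wh{A'}$, the element $\pr\chi y$ with $y$ uniform in $\varphi(S_x)$ has the same distribution as the element $\pr\eta x$ with $\eta$ uniform in $T^\varphi_\chi$.
\item[(2)] The size of each basic set of $\cA$ or $\wh\cA$ divides $K$.
\item[(3)] The set of all $x\in A$ with $|S_x|=K$ has density greater than $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=K(\wh\cA)$. Since $\rk(\cA)\ge|A|/K$, Lemma~\ref{l:rank} gives $L<p/3$. Thus \eqref{e:dual} is a rational relation between fewer than $p$ roots of unity, and statement~(1) follows from Lemma~\ref{l:roots}(1).

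Now let $\varphi=\id$. We say that $\chi$ \emph{isolates} $x$ if $\pr\chi x\ne\pr\chi y$ for all $y\in S_x\setminus\{x\}$. In this case the distribution in statement~(1) has an atom of mass $1/|S_x|$, and hence $|S_x|$ divides $|T_\chi|$. By~\eqref{e:cover}, the characters isolating a given $x$ have density at least $1-(K-1)/p>3/4$. Taking $x$ with $|S_x|=K$, we see that $K$ divides $|T_\chi|$ for a set of $\chi$ of density greater than~$3/4$. In particular, $K\le L$.

By symmetry, $L$ divides $|S_x|$ for a set of $x$ of density at least $1-(L-1)/p>0$. Consequently $K=L$. This proves statement~(3) and its analog for $\wh\cA$.

Finally, any $x$ is isolated by some $\chi$ with $|T_\chi|=K$, because each of these two conditions defines a set of density greater than $3/4$. So $|S_x|$ divides $K$. The argument for $|T_\chi|$ is the same.
\end{proof}

\subsection{The multivalued homomorphism of an algebraic isomorphism}
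Let $M$ assign to each $x\in A$ a multiset $M(x)$ of $K$ elements of a group~$B$. We call $M$ a \emph{$K$-valued homomorphism} if one can assign to each $\chi\in\wh B$ a multiset $N(\chi)$ of $K$ elements of $\wh A$ so that
\begin{equation}\label{e:adj}
\pr\chi{M(x)}=\pr{N(\chi)}x,\qquad x\in A,\ \chi\in\wh B,
\end{equation}
as multisets. By Fourier inversion, a multiset in a group is determined by its images under all characters. So $M$ and $N$ determine each other, and we call $N$ the \emph{adjoint} of~$M$. The same remark shows that for every integer $\ell$,
\begin{equation}\label{e:hom}
M(\ell x)=\ell M(x),
\end{equation}
and $\ell M$ is a $K$-valued homomorphism with adjoint $\ell N$. The restriction of $M$ to a subgroup $U$ of $A$ is also a $K$-valued homomorphism. Its adjoint is obtained by restricting the elements of $N(\chi)$ to~$U$.

We say that $M$ \emph{splits} if there are homomorphisms $g_1,\ldots,g_K:A\to B$, not necessarily distinct, such that $M(x)=\{g_1x,\ldots,g_Kx\}$ for all~$x$. In this case $N(\chi)=\{\chi g_1,\ldots,\chi g_K\}$.

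\begin{lemma}\label{l:half}
Let $K<p/4$. If two $K$-valued homomorphisms from $A$ to $B$ coincide on a set $X$ of density at least $1/2$, then they are equal.
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the adjoints. Assume that some $\eta$ has different multiplicities in $N(\chi)$ and $N'(\chi)$. These two multisets contain at most $2K-1$ elements other than~$\eta$. By~\eqref{e:cover}, there is $x\in X$ at which $\eta$ differs from all of them. Then $\pr{N(\chi)}x\ne\pr{N'(\chi)}x$, which contradicts~\eqref{e:adj}.
\end{proof}

Let $\cA$ be small, $K=K(\cA)$, and $\varphi:\cA\to\cA'$ an algebraic isomorphism. Denote by $M_\varphi(x)$ the multiset containing each element of $\varphi(S_x)$ exactly $K/|S_x|$ times. By Lemma~\ref{l:small}, $M_\varphi$ is a $K$-valued homomorphism from $A$ to $A'$. Its adjoint takes $\chi$ to the multiset containing each element of $T_\chi^\varphi$ exactly $K/|T^\varphi_\chi|$ times.

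\begin{lemma}\label{l:iso}
If $M_\varphi$ splits, then $|\Iso(\varphi)|=K$ and $M_\varphi(x)=\{gx:\ g\in\Iso(\varphi)\}$ for all $x\in A$.
\end{lemma}

\begin{proof}
Let $M_\varphi(x)=\{g_1x,\ldots,g_Kx\}$. The $g_i$ are distinct, since $M_\varphi(x)$ has no repeated elements when $|S_x|=K$. Each $g_i$ maps every basic set $S$ into $\varphi(S)$. Hence it has trivial kernel and belongs to $\Iso(\varphi)$. Conversely, if $g\in\Iso(\varphi)$, then the kernels of the $K$ homomorphisms $g-g_i$ cover~$A$. By~\eqref{e:cover}, $g$ is one of the~$g_i$.
\end{proof}

\section{Elementary abelian groups}\label{s:elem}

\begin{theorem}\label{t:elem}
Let $\cA$ be a small S-ring over a group $A$ such that $\ell A=0$ for a prime $\ell\ge p$. Then $M_\varphi$ splits for every algebraic isomorphism $\varphi:\cA\to\cA'$.
\end{theorem}

\begin{proof}
Let $M=M_\varphi$, let $N$ be its adjoint, and let $K=K(\cA)$. By~\eqref{e:hom}, $\ell A'=0$. We treat $A$ and $A'$ as vector spaces over $\mF_\ell$, and their characters as linear forms. For $x\in A$ and $\chi\in\wh{A'}$, formula~\eqref{e:adj} allows us to set
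\begin{equation}\label{e:F}
F(t,\chi,x)=\prod_{y\in M(x)}\bigl(t-\pr\chi y\bigr)=\prod_{\eta\in N(\chi)}\bigl(t-\pr\eta x\bigr).
\end{equation}

The coefficient of $t^{K-j}$ is a form of degree $j$ in $\chi$ for each fixed~$x$, and a form of degree $j$ in $x$ for each fixed~$\chi$. Recall that a function on a space over $\mF_\ell$ is represented by a unique polynomial of degree less than $\ell$ in each variable. Since $j\le K<\ell$, the polynomial representing our coefficient is bihomogeneous of bidegree $(j,j)$.

In this way $F$ becomes a polynomial in $t$ and the coordinates of $\chi$ and~$x$. It is monic in $t$, and homogeneous of degree $K$ both in $(t,\chi)$ and in $(t,x)$. The first product in~\eqref{e:F} equals $F$ as a polynomial in $(t,\chi)$ for each $x\in A$. The second equals $F$ as a polynomial in $(t,x)$ for each $\chi\in\wh{A'}$. If $K=1$, then $F=t-\pr\chi{gx}$ for a linear map $g$, and we are done. Let $K\ge2$.

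Fix $z\in A$, and denote by $\partial$ the derivative with respect to $x$ in the direction~$z$. Set
\[
W=F_{tt}\,(\partial F)^2-2\,(\partial F_t)\,F_t\,\partial F+(\partial^2F)\,F_t^2 .
\]
This polynomial is homogeneous of degree $3K-2$ in $(t,\chi)$, and of degree $3K-4$ in $(t,x)$.

\begin{lemma}\label{l:div}
$F$ divides $W$.
\end{lemma}

\begin{proof}
Fix $\chi\in\wh{A'}$ and $\eta\in N(\chi)$. Write $F=(t-\pr\eta x)\,G$, and let $a=-\pr\eta z$. On the hyperplane $t=\pr\eta x$ we have
\[
F_t=G,\quad \partial F=aG,\quad F_{tt}=2G_t,\quad \partial F_t=\partial G+aG_t,\quad \partial^2F=2a\,\partial G .
\]
Substitution shows that $W$ vanishes on this hyperplane.

Now fix $x\in A$ and $y\in M(x)$. For every $\chi\in\wh{A'}$, there is $\eta\in N(\chi)$ with $\pr\chi y=\pr\eta x$. Hence the polynomial $W(\pr\chi y,\chi,x)$ in $\chi$ vanishes on all of $\wh{A'}$. Its degree is less than $\ell$, so it is zero. In other words, $t-\pr\chi y$ divides $W(t,\chi,x)$. If $|S_x|=K$, then these $K$ linear forms are distinct, and so $F(t,\chi,x)$ divides $W(t,\chi,x)$.

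Let $R$ be the remainder of $W$ on division by $F$ with respect to~$t$. The coefficients of $R$ at the monomials in $t$ and $\chi$ are polynomials in $x$ of degree at most $3K-4<3\ell/4$. By what we have proved and Lemma~\ref{l:small}(3), they vanish on a set of density greater than $3/4$. A nonzero polynomial of degree $d$ vanishes on a set of density at most $d/\ell$. Thus $R=0$.
\end{proof}

Choose $x_0\in A$ with $|S_{x_0}|=K$, and let $y_0\in M(x_0)$. We work over the field $k=\mF_\ell(\chi)$ of rational functions in the coordinates of~$\chi$. The element $\pr\chi{y_0}$ is a simple root of $F(t,\chi,x_0)\in k[t]$. By Hensel's lemma, it is the constant term of a power series $\tau\in k[[x-x_0]]$ such that $F(\tau,\chi,x)=0$, and $F_t(\tau,\chi,x)$ is invertible. Differentiating this identity twice and using Lemma~\ref{l:div}, we obtain
\[
F_t(\tau,\chi,x)^3\;\partial^2\tau=-W(\tau,\chi,x)=0 .
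\]
This holds for every direction $z$, and $\ell$ is odd. So all second partial derivatives of $\tau$ vanish. By Euler's formula, $\tau$ has no terms of degree $2,\ldots,\ell-1$.

Let $\lambda\in k[x]$ be the part of $\tau$ of degree at most~$1$. Then $F(\lambda,\chi,x)$ is a polynomial in $x$ of degree at most $K$ which vanishes at $x_0$ to order at least $\ell>K$. Hence it is zero. Since $F$ is monic in $t$ and the ring $\mF_\ell[\chi,x]$ is integrally closed, $\lambda$ belongs to this ring and $t-\lambda$ divides~$F$.

A factor of a homogeneous polynomial is homogeneous. Applying this to both gradings of $F$, we see that $\lambda$ is bilinear. Thus $\lambda=\pr\chi{gx}$ for a linear map $g:A\to A'$ with $gx_0=y_0$.

The $K$ choices of $y_0$ give $K$ distinct factors. Consequently $F=\prod_{i=1}^K(t-\pr\chi{g_ix})$, and comparison with~\eqref{e:F} yields $M(x)=\{g_1x,\ldots,g_Kx\}$ for all $x\in A$.
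\end{proof}

\section{Arbitrary abelian groups}\label{s:gen}

\subsection{Averaging}
Let $M$ be a $K$-valued homomorphism from $A$ to $B$ with adjoint $N$, where $K<p/4$. Assume that for some integer $\ell$ the map $\ell M$ splits:
\[
\ell M(x)=\{h_1x,\ldots,h_Kx\},\qquad \ell N(\chi)=\{\chi h_1,\ldots,\chi h_K\}.
\]
Let $h$ be one of the $h_i$, and let $k$ be its multiplicity in this list. Set
\[
X_h=\{x\in A:\ hx\ne h_ix\text{ if }h_i\ne h\},\qquad
Y_h=\{\chi\in\wh B:\ \chi h\ne\chi h_i\text{ if }h_i\ne h\}.
\]
By~\eqref{e:cover}, both sets have density greater than $3/4$. For $x\in X_h$, let $M_h(x)$ consist of all $y\in M(x)$ with $\ell y=hx$. For $\chi\in Y_h$, let $N_h(\chi)$ consist of all $\eta\in N(\chi)$ with $\ell\eta=\chi h$. Each of these multisets has $k$ elements. Since $k<p$, it has a well-defined mean.

\begin{lemma}\label{l:mean}
There is a homomorphism $E:A\to B$ such that $Ex$ is the mean of $M_h(x)$ for all $x\in X_h$, and $\chi E$ is the mean of $N_h(\chi)$ for all $\chi\in Y_h$.
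\end{lemma}

\begin{proof}
Let $u(x)$ and $v(\chi)$ be the sums of the elements of $M_h(x)$ and $N_h(\chi)$, respectively. Call a pair $(x,\chi)$ \emph{good} if $\pr\chi{hx}\ne\pr\chi{h_ix}$ whenever $h_i\ne h$. Then $x\in X_h$ and $\chi\in Y_h$. For a good pair, select on both sides of~\eqref{e:adj} the values $t$ with $\ell t=\pr\chi{hx}$. This gives $\pr\chi{M_h(x)}=\pr{N_h(\chi)}x$, and hence
\begin{equation}\label{e:uv}
\pr\chi{u(x)}=\pr{v(\chi)}x .
\end{equation}

Suppose that $\sum_j\pm x_j=0$ for at most four elements $x_j\in X_h$. The characters forming a good pair with every $x_j$ have density at least $1-4(K-1)/p>1/p$. By~\eqref{e:uv}, all of them annihilate $\sum_j\pm u(x_j)$. Thus by~\eqref{e:cover},
\begin{equation}\label{e:four}
\sum_j\pm u(x_j)=0 .
\end{equation}

Any three translates of $X_h$ have a common point. For $x\in A$, choose $z$ with $z,x+z\in X_h$, and set $E_0x=u(x+z)-u(z)$. By~\eqref{e:four}, this element does not depend on~$z$, and it equals $u(x)$ if $x\in X_h$. Choosing $z$ with $z,x+z,x+x'+z\in X_h$, we get $E_0(x+x')=E_0x+E_0x'$.

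Finally, let $\chi\in Y_h$. By~\eqref{e:uv}, the character $v(\chi)-\chi E_0$ vanishes on all $x$ for which $(x,\chi)$ is good. These $x$ have density greater than $3/4$, so $v(\chi)=\chi E_0$. Thus one can take $E=k^{-1}E_0$.
\end{proof}

\subsection{The splitting theorem}

\begin{theorem}\label{t:split}
Let $\cA$ be a small S-ring over a group $A$. Then $M_\varphi$ splits for every algebraic isomorphism $\varphi:\cA\to\cA'$.
\end{theorem}

\begin{proof}
We use induction on $|A|$, the case $A=0$ being trivial. Let $\ell$ be a prime divisor of $|A|$, and set
\[
U=\ell A,\qquad A[\ell]=\{x\in A:\ \ell x=0\},\qquad K=K(\cA).
\]
Formula~\eqref{e:hom} for $M_{\id}$ shows that $S_{\ell x}=\ell S_x$. Hence $U$ and $A[\ell]$ are $\cA$-subgroups.

Let $H_0=\Iso(\id_U)$ and $\mathcal G=\Iso(\varphi_U)$. Since $U\ne A$, the induction hypothesis and Lemma~\ref{l:iso} apply to $\cA_U$. They give $|\mathcal G|=|H_0|=K(\cA_U)$, a divisor of $K$, and
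\begin{equation}\label{e:ind}
\ell M_{\id}(x)=\{g\ell x:\ g\in H_0\},\qquad \ell M_\varphi(x)=\{g\ell x:\ g\in\mathcal G\},
\end{equation}
where each element is repeated $K/|H_0|$ times. Set
\[
X=\{x\in A:\ |\ell S_x|=|H_0|\}.
\]
This $\cA$-set consists of all $x$ such that $\ell x$ has trivial stabilizer in~$H_0$. It has density greater than~$3/4$. As $\mathcal G$ is a coset of $H_0$, the elements $g\ell x$, $g\in\mathcal G$, are pairwise distinct if $x\in X$. If $x\notin X$, then each of them is repeated.

\begin{lemma}\label{l:dec}
There are $\cA$-subgroups $A_1$ and $A_2$ such that $A=A_1\oplus A_2$, $\ell A_2=0$, and $|S_x|=|H_0|$ for all $x\in X\cap A_1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:mean} to $M_{\id}$, taking for $h$ the multiplication by~$\ell$. Here $X_h=X$. We obtain an endomorphism $E$ of $A$ such that for $x\in X$, the element $Ex$ is the mean of the set
\[
C(x)=\{y\in S_x:\ \ell y=\ell x\}.
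\]
Let $A_2$ be generated by the differences $y-x$ with $x\in X$ and $y\in C(x)$. These differences form the intersection of $A[\ell]$ with the union of the sets $S-S$, where $S$ runs over the basic sets contained in~$X$. Thus $A_2$ is an $\cA$-subgroup, and $\ell A_2=0$.

If $x\in X$ and $y\in C(x)$, then $C(y)=C(x)$ and hence $Ey=Ex$. So $A_2\le\ker E$. On the other hand, $x-Ex\in A_2$ for all $x\in X$, and therefore for all $x\in A$, because $X$ generates~$A$. It follows that $\ker E=A_2$ and $E^2=E$. Thus $A=A_1\oplus A_2$, where $A_1=EA$.

The same argument works in the dual group. Indeed, $Y_h$ is the $\wh\cA$-set consisting of all $\chi$ with $|\ell T_\chi|=|H_0|$. For $\chi\in Y_h$, the character $\chi E$ is the mean of $\{\eta\in T_\chi:\ \ell\eta=\ell\chi\}$. Hence the kernel of $\chi\mapsto\chi E$ is an $\wh\cA$-subgroup. Its annihilator is $A_1$, which is therefore an $\cA$-subgroup.

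Finally, if $x\in X\cap A_1$, then $C(x)\subseteq A_1\cap(x+A_2)=\{x\}$. The same holds for all elements of $S_x$, so $|S_x|=|\ell S_x|=|H_0|$.
\end{proof}

Let $X_1=X\cap A_1$. Since $X$ is a union of cosets of $A_2$, the density of $X_1$ in $A_1$ is greater than $3/4$. Note also that $\ell A_1=U$.

\begin{lemma}\label{l:A1}
There are homomorphisms $E_g:A_1\to A'$, $g\in\mathcal G$, such that $\ell E_gx=g\ell x$ and $M_\varphi(x)=\{E_gx:\ g\in\mathcal G\}$ for all $x\in A_1$, each element being repeated $K/|H_0|$ times.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:mean} to the restriction of $M_\varphi$ to $A_1$ and to $h:x\mapsto g\ell x$. Here $X_h=X_1$ for every $g\in\mathcal G$. Denote the resulting homomorphism by~$E_g$.

Let $x\in X_1$. By Lemma~\ref{l:dec} and~\eqref{e:ind}, both $\varphi(S_x)$ and $\ell\varphi(S_x)$ have $|H_0|$ elements. So exactly one $y\in\varphi(S_x)$ satisfies $\ell y=g\ell x$, and this $y$ equals $E_gx$. This proves both equalities on~$X_1$. The first extends to $A_1$ because $X_1$ generates $A_1$, and the second extends by Lemma~\ref{l:half}.
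\end{proof}

Let $\mathcal F=\Iso(\varphi_{A_2})$. By Theorem~\ref{t:elem} and Lemma~\ref{l:iso}, for $x\in A_2$ the multiset $M_\varphi(x)$ consists of the elements $fx$, $f\in\mathcal F$, each repeated $K/|\mathcal F|$ times. Let $X_2$ be the set of all $x\in A_2$ for which the elements $fx$ are pairwise distinct. By Lemma~\ref{l:small}(3), its density in $A_2$ is greater than~$3/4$.

It remains to glue the two splittings. We write $x\in A$ as $x_1+x_2$ with $x_i\in A_i$, and define homomorphisms
\[
\gamma_{g,f}:A\to A',\quad x\mapsto E_gx_1+fx_2,\qquad g\in\mathcal G,\ f\in\mathcal F.
\]
Since $\varphi(S_x)\subseteq\varphi(S_{x_1})+\varphi(S_{x_2})$, every element of $M_\varphi(x)$ has the form $\gamma_{g,f}x$. Let $N$ be the adjoint of $M_\varphi$. Restricting to $A_1$ and to $A_2$, we see that every element of $N(\chi)$ has the form $\chi\gamma_{g,f}$. Furthermore,
\begin{equation}\label{e:lg}
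\ell\,\gamma_{g,f}x=g\ell x_1 .
\end{equation}
In particular, for $x\in X_1+X_2$ the elements $\gamma_{g,f}x$ are pairwise distinct.

Fix $g$ and $f$. For $x\in X_1+X_2$, let $a(x)$ be the multiplicity of $\gamma_{g,f}x$ in $M_\varphi(x)$. For $\chi\in\wh{A'}$, let $b(\chi)$ be the multiplicity of $\chi\gamma_{g,f}$ in $N(\chi)$. We say that $\chi$ \emph{suits} $x$ if
\[
\pr\chi{g\ell x_1}\ne\pr\chi{g'\ell x_1}\quad\text{and}\quad \pr\chi{fx_2}\ne\pr\chi{f'x_2}
\]
for all $g'\in\mathcal G\setminus\{g\}$ and $f'\in\mathcal F\setminus\{f\}$.

Suppose that $\chi$ suits $x$ and $\pr\chi{\gamma_{g',f'}x}=\pr\chi{\gamma_{g,f}x}$. Multiplying by $\ell$ and using~\eqref{e:lg}, we get $g'=g$, and then $f'=f$. Therefore the multiplicities of $\pr\chi{\gamma_{g,f}x}$ on the two sides of~\eqref{e:adj} are $a(x)$ and $b(\chi)$. Thus $a(x)=b(\chi)$.

The characters that fail to suit at least one of two given elements of $X_1+X_2$ lie in a union of at most $4(K-1)<p$ proper subgroups. By~\eqref{e:cover}, some character suits both. Hence $a(x)$ is a constant, say $a_{g,f}$, on $X_1+X_2$.

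We conclude that on $X_1+X_2$ the map $M_\varphi$ coincides with the split $K$-valued homomorphism in which $\gamma_{g,f}$ occurs $a_{g,f}$ times. This set has density greater than $9/16$, and Lemma~\ref{l:half} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:rank} and~\ref{t:size}}
The hypothesis of either theorem forces $p\ge5$. In Theorem~\ref{t:size}, the ring $\cA$ is small. By Theorem~\ref{t:split} and Lemma~\ref{l:iso}, the set $\Iso(\varphi)$ is nonempty for every algebraic isomorphism $\varphi$, which is statement~(2). For $\varphi=\id$, the same results show that the group $H=\Iso(\id)$ has order $K$ and that $Hx=S_x$ for all~$x$. This proves Theorem~\ref{t:size}.

If $\rk(\cA)\ge5|A|/p$, then by Lemma~\ref{l:rank} every basic set has at most $(p-1)/4$ elements. Thus Theorem~\ref{t:rank} follows from Theorem~\ref{t:size}.\qed

\subsection{Proofs of Corollaries~\ref{c:super} and~\ref{c:graph}}
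Suppose that the group $G$ in Corollary~\ref{c:super} is nonabelian. Then it has at most $|G|/p$ linear characters, and its other irreducible characters have degree at least~$p$. So $G$ has at most $|G|/p+|G|/p^2$ conjugacy classes, which is less than the number of superclasses, a contradiction. Thus $G$ is abelian. The superclasses are then the basic sets of an S-ring over~$G$~\cite{H}, and Theorem~\ref{t:rank}(1) applies.

In Corollary~\ref{c:graph}, the coherent closures of $\Gamma$ and $\Gamma'$ correspond to S-rings $\cA$ over $A$ and $\cA'$ over~$A'$. The rank of $\cA$ is at least the number of distinct eigenvalues of~$\Gamma$. The hypothesis on $\Gamma'$ means that some algebraic isomorphism $\cA\to\cA'$ takes the connection set of $\Gamma$ to that of~$\Gamma'$. By Theorem~\ref{t:rank}(2), it is induced by a group isomorphism.\qed

\section{Concluding remarks and open problems}

\subsection{Sharpness of the bounds}\label{s:sharp}
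The following construction goes back to Wielandt. Let $p\ge5$. Every partition of the $p+1$ lines through the origin of $\mF_p^2$ defines an S-ring, whose nonzero basic sets are the unions of the punctured lines in each class.

If all classes are singletons, then $K=p-1$. A transposition of two lines is an algebraic automorphism of this S-ring, and no linear map induces it. So statement~(2) fails for $K=p-1$.

Now merge exactly two lines. We obtain an S-ring of rank $p+1$ with $K=2(p-1)$. Choose coordinates in which the lines $x=0$, $y=0$, and $x=y$ are not merged. An automorphism of the corresponding scheme fixing the origin has the form $(x,y)\mapsto(a(x),b(y))$, where
\[
a(x+1)-a(x)=b(y+1)-b(y)\qquad\text{for all }x,y.
\]
Hence it is a scalar map, and the merged basic set is not an orbit. So this S-ring is not schurian. Take its tensor product with $\mZ C$, where $C$ is any abelian group whose order has no prime divisor less than~$p$. This gives a non-schurian S-ring over $A=\mF_p^2\times C$ of rank greater than $|A|/p$. Thus the bounds in both theorems have the right order of magnitude.

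\subsection{The exact constants}
Let $p<r$ be primes and $A=C_p\times C_r$. The elements of $C_p$ and the other $r-1$ cosets of $C_p$ are the basic sets of an S-ring. It is not cyclotomic, because each of these cosets contains elements of different orders. Its rank equals $\bigl(1+\frac{p-1}r\bigr)|A|/p$, and $r/p$ can be arbitrarily close to~$1$.

So the best constant in Theorem~\ref{t:rank}(1) lies between $2$ and~$5$. We have not determined it. Nor do we know whether the condition $K<p/4$ in Theorem~\ref{t:size} can be weakened to $K<p-1$.

\subsection{Arbitrary schemes}
The characters of the underlying group are used at every step, and statement~(2) compares $\cA$ only with S-rings over abelian groups. In particular, our results do not decide whether the function $f(k)$ of~\cite{MP1} can be taken linear for all pseudocyclic schemes. It would also be interesting to know whether Theorem~\ref{t:rank}(1) holds, with a suitable constant, for S-rings over nonabelian groups.

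\end{document}
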